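\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sig}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[A folding argument for singular Liouville equations]{A folding argument for
singular Liouville equations on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Liouville equations, Moser-Trudinger inequalities, variational methods.}

\begin{abstract}
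We give a short proof of the existence theorem of Malchiodi and Ruiz for singular
Liouville equations with parameter between $4\pi$ and $8\pi$. The scaling invariant
inequality needed on the sphere is deduced from the classical Chen-Li inequality by
folding a cylinder onto a torus. Solutions are then found by iterating an explicit
map, which takes the place of the gradient flow and of the monotonicity trick.
\end{abstract}

\maketitle

\section{Introduction}\label{s:in}

\noindent Let $(\Sig,g)$ be a compact, connected, orientable surface without
boundary. This paper concerns the equation
\begin{equation}\label{eq:sing}
 -\Delta_g u=\rho\left(\frac{h e^{2u}}{\int_\Sig h e^{2u}dV_g}-\frac1{|\Sig|}\right)
 -2\pi\sum_{j=1}^m\alpha_j\left(\delta_{p_j}-\frac1{|\Sig|}\right),
\end{equation}
where $h$ is smooth and positive, $p_1,\dots,p_m$ are distinct points, and $\rho$
and the $\alpha_j$ are positive numbers. It describes self-dual vortices in
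Chern-Simons and Electroweak models, as well as metrics of prescribed curvature
with conical points; see \cite{tar}, \cite{bdm}.

Write $G_p$ for the zero-mean solution of $-\Delta_gG_p=\delta_p-|\Sig|^{-1}$.
Taking $u+2\pi\sum_j\alpha_jG_{p_j}$ as the new unknown, one arrives at the
equivalent problem
\begin{equation}\label{eq:reg}
 -\Delta_g u=\rho\left(\frac{\tilde h e^{2u}}{\int_\Sig\tilde h e^{2u}dV_g}
 -\frac1{|\Sig|}\right),\qquad \tilde h=h\,e^{-4\pi\sum_j\alpha_jG_{p_j}}.
\end{equation}
The weight $\tilde h$ is H\"older continuous, positive away from the $p_j$, and
comparable to $\dist(\cdot,p_j)^{2\alpha_j}$ near $p_j$. Weak solutions of
\eqref{eq:reg} are classical. Up to additive constants, they are the critical
points of
$$
 I_\rho(u)=\int_\Sig|\n u|^2dV_g-\rho\log\int_\Sig\tilde he^{2u}dV_g
$$
among the $H^1$ functions with zero mean. For $\rho>4\pi$ this functional is
unbounded from below, and one looks for saddle points.

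\medskip

\noindent For $\rho\in(4\pi,8\pi)$ and positive genus, solutions were found by
Ding, Jost, Li and Wang \cite{djlw} in the regular case, and by Bartolucci and
Tarantello \cite{bt} in the singular one. Both works rest on the inequality of
Aubin \cite{aubin} and Chen and Li \cite{cl}, which bounds $I_\rho$ from below when
$\tilde he^{2u}$ charges two sets at a fixed distance from each other. On the
sphere one must also control measures concentrating at a singular point, where no
such pair of sets is available. Malchiodi and Ruiz \cite{mr} overcame this
difficulty and proved the following result, in which $G(\Sig)$ is the genus.

\begin{thm}\label{t:main}
Let $\rho\in(4\pi,8\pi)$ be different from all the numbers $4\pi(1+\alpha_j)$, and set
$$
 J_\rho=\{p_j\;:\;\rho<4\pi(1+\alpha_j)\}.
$$
If $(G(\Sig),|J_\rho|)\neq(0,1)$, then \eqref{eq:sing} is solvable.
\end{thm}

\begin{rem}
In \cite{mr} it is also assumed that $\alpha_j\le1$. We shall not need this; larger
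weights are covered by the degree formula of \cite{clin} too. The case $(0,1)$ has
to be excluded, in view of the non-existence result in \cite{blt} for the round
sphere with one singular point.
\end{rem}

\noindent The proof in \cite{mr} builds a concentration scale and a continuous
center of mass by a covering argument. It then compares two scales, using a harmonic
replacement, to bound $I_\rho$ when that center is a singular point. The work
closest to ours is that of Bartolucci and Malchiodi \cite{bm}. They pass to the
cylindrical metric around a singular point and replace the center of mass by the
angular moments of $\tilde he^{2u}$. Their inequality is proved through an
alternative between concentration and vanishing, combined with the two-scale
estimate of \cite{mr}. A different route is the formula of Chen and Lin
\cite{clin}, which gives the Leray-Schauder degree $2G(\Sig)-1+|J_\rho|$ and
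depends on sharp estimates for bubbling solutions. For Dirichlet problems, such
formulas were recently obtained in \cite{ahwz} by entropy duality and annular
decompositions.

\medskip

\noindent Our purpose is to prove Theorem \ref{t:main} without any of these
constructions. Apart from textbook facts, we quote only the Moser-Trudinger
inequality and the compactness theorem of \cite{bt}, both of which \cite{mr} quotes
as well. There are two simplifications.

The first concerns the sphere with two points of $J_\rho$ removed, which is
conformally a cylinder. The angular average of $u$ is controlled by the
Cauchy-Schwarz inequality, as in the radial situation studied in \cite{det}. The
remainder is square integrable on the cylinder, so the $\ell^2$ norm of its integer
translates is a function on a \emph{compact torus}, with no larger Dirichlet
energy. Disjoint sectors, although they touch at the singular points, become
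disjoint bands of the torus, and the Chen-Li inequality applies. This yields a
lower bound for $I_\rho$ when the first angular moment vanishes. That constraint
and that bound are essentially those of \cite{bm}; our contribution is the proof.

The second concerns the Palais-Smale condition, whose absence is normally remedied
by Struwe's monotonicity trick \cite{str} or by Lucia's deformation lemma
\cite{lucia}. We keep their idea of varying $\rho$. Writing \eqref{eq:reg} as
$u=\rho Tu$, we iterate the map which sends $u$ to the nearest point of the segment
$\{rTu:\sigma\le r\le\rho\}$. This map lowers all the functionals $I_r$,
$\sigma\le r\le\rho$, at once. As a result, an orbit along which $I_\rho$ is bounded
below is bounded in norm. For $\sigma=\rho$ the scheme is the familiar
concave-convex procedure \cite{yr}, known in geometry as the Ricci iteration
\cite{rub}.

\medskip

\noindent Section \ref{s:pr} recalls the two quoted results, and proves the Chen-Li
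inequality and the deformation lemma. The folding is carried out in Section
\ref{s:fold}, and the lower bound for $I_\rho$ is derived in Section \ref{s:impr}.
In Section \ref{s:var} we prove Theorem \ref{t:main} and add a few comments.

\section{Notation and preliminaries}\label{s:pr}

\noindent We denote by $B_x(s)$ the metric ball of center $x$ and radius $s$, by
$\Sp^n$ the unit sphere of $\R^{n+1}$, and by $\ov u$ the average of $u$. The
letters $c$, $C$ stand for positive constants which may change at each occurrence.
We work in the Hilbert space
$$
 X=\{u\in H^1(\Sig):\ov u=0\},\qquad
 \langle u,v\rangle=\int_\Sig\n u\cdot\n v\,dV_g,
$$
with norm $\|\cdot\|$, and we put
$$
 \Lambda(u)=\log\int_\Sig\tilde he^{2u}dV_g,\qquad
 d\mu_u=e^{-\Lambda(u)}\,\tilde he^{2u}dV_g .
$$
Thus $\mu_u$ is a probability measure and $I_r(u)=\|u\|^2-r\Lambda(u)$. Define
$T:X\to X$ by
$$
 \langle Tu,v\rangle=\int_\Sig v\,d\mu_u\qquad\hbox{for all }v\in X.
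$$
Then $u\in X$ solves \eqref{eq:reg} exactly when $u=\rho Tu$.

\subsection{Moser-Trudinger inequalities}

On a compact connected surface $M$ without boundary, the Moser-Trudinger inequality
(\cite{moser}, \cite{fon}) reads
\begin{equation}\label{eq:mt}
 \int_Me^{2w}\le C\exp\left(\frac1{4\pi}\int_M|\n w|^2+2\ov w\right),
 \qquad w\in H^1(M).
\end{equation}
If $u_k\rightharpoonup u$ in $X$, then $e^{2u_k}$ converges to $e^{2u}$ in measure
and, by \eqref{eq:mt}, is bounded in every $L^q$, $q<\infty$. Hence
\begin{equation}\label{eq:weak}
 u_k\rightharpoonup u\quad\Longrightarrow\quad
 e^{2u_k}\to e^{2u}\hbox{ in }L^2(\Sig),\quad \Lambda(u_k)\to\Lambda(u),\quad
 Tu_k\to Tu\hbox{ in }X.
\end{equation}

The next lemma is the inequality of \cite{aubin} and \cite{cl}. We include its
standard proof by truncation.

\begin{lem}\label{l:two}
Let $A_+,A_-$ be disjoint compact subsets of $M$ and let $0<r<8\pi$. There is $C$
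such that, for all $V\in H^1(M)$,
$$
 \min_\pm\int_{A_\pm}e^{2V}\le C\exp\left(\frac1r\int_M|\n V|^2+2\ov V\right).
$$
\end{lem}

\begin{pf}
We may suppose that $\ov V=0$ and $E:=\|\n V\|_{L^2}>0$. For $N\ge1$ let
$W=(V-NE)^+$. Since $W\le V^2/(NE)$, the Sobolev inequality
$\|V\|_{L^4}\le CE$ gives $\|W\|_{L^2}\le CE/N$.

Fix smooth functions $\chi_\pm:M\to[0,1]$ with disjoint supports and with
$\chi_\pm=1$ on $A_\pm$. For one of the two signs, say $+$, we have
$\|\chi_+\n W\|_{L^2}\le E/\sqrt2$. Then $w=\chi_+W$ satisfies
$$
 \|\n w\|_{L^2}\le\Big(\frac1{\sqrt2}+\frac CN\Big)E,\qquad \ov w\le CE,\qquad
 V\le NE+w\ \hbox{ on }A_+,
$$
with $C$ independent of $N$. By \eqref{eq:mt},
$$
 \int_{A_+}e^{2V}\le C\exp\left(\frac1{4\pi}\Big(\frac1{\sqrt2}+\frac CN\Big)^2E^2
 +(2N+C)E\right).
$$
Choose $N$ so that the coefficient of $E^2$ is less than $1/r$, and absorb the
linear term by Young's inequality.
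\end{pf}

\subsection{Compactness of solutions and a discrete deformation lemma}

The following theorem is due to Bartolucci and Tarantello, whose unknown and
parameter correspond to $2u$ and $2\rho$.

\begin{thm}[\cite{bt}]\label{t:bt}
Let $u_k\in X$ solve \eqref{eq:reg} with parameter $\rho_k$, where
$\rho_k\to\rho>0$. Assume that $\rho$ is not of the form
$4\pi l+4\pi\sum_{j\in J}(1+\alpha_j)$, with $l\ge0$ an integer and
$J\subseteq\{1,\dots,m\}$. Then, along a subsequence, the functions
$2u_k-\Lambda(u_k)$ are uniformly bounded from above.
\end{thm}

\noindent Along that subsequence $\Delta_gu_k$ is bounded in $L^\infty$, so $u_k$
is bounded in $X$. The assumption on $\rho$ holds in the setting of Theorem
\ref{t:main}, because the only excluded values in $(4\pi,8\pi)$ are of the form
$4\pi(1+\alpha_j)$.

We now introduce the map to be iterated.

\begin{lem}\label{l:def}
Let $0<\sigma<\rho$. For $u\in X$, let $Pu$ be the point of the segment
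$\{rTu:\sigma\le r\le\rho\}$ nearest to $u$. Then $P:X\to X$ is continuous, and
\begin{equation}\label{eq:descent}
 I_r\big(u+s(Pu-u)\big)\le I_r(u)-s\|Pu-u\|^2
\end{equation}
for all $u\in X$, $r\in[\sigma,\rho]$ and $s\in[0,1]$.
\end{lem}

\begin{pf}
Where $Tu\ne0$ we have $Pu=\tau Tu$, with $\tau$ the point of $[\sigma,\rho]$
nearest to $\langle u,Tu\rangle/\|Tu\|^2$. So $P$ is continuous there. At the zeros
of $T$, continuity follows from $\|Pu\|\le\rho\|Tu\|$.

For $v\in X$, Jensen's inequality gives
$$
 \Lambda(v)-\Lambda(u)=\log\int_\Sig e^{2(v-u)}d\mu_u\ge2\langle Tu,v-u\rangle,
$$
and therefore
$$
 I_r(v)-I_r(u)\le\|v-rTu\|^2-\|u-rTu\|^2 .
$$
The right-hand side is convex in $v$ and vanishes at $v=u$. At $v=Pu$ it is at most
$-\|Pu-u\|^2$, since $Pu$ is the projection of $u$ onto a convex set containing
$rTu$. This proves \eqref{eq:descent}.
\end{pf}

\section{A folding argument}\label{s:fold}

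\noindent In this section $\Sig$ has genus zero and $m\ge2$. By uniformization
there is a conformal diffeomorphism $z:\Sig\to\mathbb C\cup\{\infty\}$ with
$z(p_1)=0$ and $z(p_2)=\infty$. We show that Lemma \ref{l:two} survives for two
sectors with vertices $p_1$ and $p_2$.

\begin{pro}\label{p:fold}
Let $\alpha=\min\{\alpha_1,\alpha_2\}$ and $0<\rho<4\pi\min\{2,1+\alpha\}$, and let
$A_+,A_-$ be disjoint compact subsets of $\Sp^1$. There is $C$ such that, for all
$u\in X$,
$$
 \min_\pm\int_{\{z/|z|\in A_\pm\}}\tilde he^{2u}dV_g\le Ce^{\|u\|^2/\rho}.
$$
\end{pro}

\begin{pf}
Both sides are continuous on $X$, so we may take $u$ smooth. Fix $r$ with
$\rho<r<4\pi\min\{2,1+\alpha\}$. The formula $z=e^{t+i\theta}$ identifies
$\Sig\setminus\{p_1,p_2\}$ conformally with the flat cylinder
$\cC=\R\times\Sp^1$. The distance from $p_1$ (as $t\to-\infty$) or from $p_2$ (as
$t\to+\infty$) is comparable to $e^{-|t|}$, and
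\begin{equation}\label{eq:cyl}
 \|u\|^2=\int_\cC|\n u|^2dt\,d\theta,\qquad
 \tilde h\,dV_g\le Ce^{-2(1+\alpha)|t|}dt\,d\theta .
\end{equation}

\medskip

\noindent{\bf Step 1:} The angular average. Set
$$
 a(t)=\frac1{2\pi}\int_0^{2\pi}u(t,\theta)\,d\theta,\quad v=u-a,\quad
 \cD_1=2\pi\int_\R a'(t)^2dt,\quad \cD_2=\int_\cC|\n v|^2 .
$$
Since $v$ has zero mean on each circle $\{t=\mathrm{const}\}$, we have
$\cD_1+\cD_2=\|u\|^2$ and, by Wirtinger's inequality, $\int_\cC v^2\le\cD_2$. The
trace inequality on the fixed curve $\{t=0\}\subset\Sig$ gives
$|a(0)|\le C\|u\|$. By Cauchy-Schwarz,
$$
 2|a(t)-a(0)|\le2\Big(\frac{|t|\,\cD_1}{2\pi}\Big)^{1/2}
 \le\frac r{2\pi}|t|+\frac{\cD_1}r .
$$
With $\kappa=2(1+\alpha)-\frac r{2\pi}>0$, it follows from \eqref{eq:cyl} that
\begin{equation}\label{eq:rad}
 \int_{\{z/|z|\in A_\pm\}}\tilde he^{2u}dV_g\le
 Ce^{\cD_1/r+C\|u\|}\int_{\R\times A_\pm}e^{-\kappa|t|}e^{2v}dt\,d\theta .
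\end{equation}

\medskip

\noindent{\bf Step 2:} Folding the remainder. On the flat torus
$\T=(\R/\Z)\times\Sp^1$ define
$$
 V(t,\theta)=\Big(\sum_{k\in\Z}v(t+k,\theta)^2\Big)^{1/2}.
$$
As $u$ is smooth on $\Sig$, both $v$ and $\n v$ are $O(e^{-|t|})$ on $\cC$. So $V$
is the norm of a Lipschitz map into $\ell^2(\Z)$, and is itself Lipschitz. By
Cauchy-Schwarz, $|\n V(t,\theta)|^2\le\sum_k|\n v(t+k,\theta)|^2$ almost
everywhere. Hence
$$
 \int_\T|\n V|^2\le\cD_2,\qquad \int_\T V^2=\int_\cC v^2\le\cD_2,
$$
and in particular $\ov V\le C\|u\|$. Moreover $v(t+k,\theta)\le V(t,\theta)$ for
every $k$, and $\sum_ke^{-\kappa|t+k|}\le C$. Applying Lemma \ref{l:two} on $\T$ to
the disjoint compact sets $(\R/\Z)\times A_\pm$, we get
\begin{equation}\label{eq:ang}
 \min_\pm\int_{\R\times A_\pm}e^{-\kappa|t|}e^{2v}dt\,d\theta
 \le C\min_\pm\int_{(\R/\Z)\times A_\pm}e^{2V}\le Ce^{\cD_2/r+C\|u\|}.
\end{equation}

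By \eqref{eq:rad} and \eqref{eq:ang}, the minimum in the statement is at most
$Ce^{\|u\|^2/r+C\|u\|}$. Since $r>\rho$, the proposition follows.
\end{pf}

\section{Improved inequalities}\label{s:impr}

\noindent From now on the hypotheses of Theorem \ref{t:main} are in force. The
topology of $\Sig$ enters only through the next lemma.

\begin{lem}\label{l:maps}
There exist $n\in\{1,2\}$ and continuous maps
$$
 f:\Sig\setminus J_\rho\to\Sp^n,\qquad \gamma:\Sp^n\to\Sig\setminus J_\rho,\qquad
 f\circ\gamma=Id,
$$
with the following property. For any disjoint compact sets $A_+,A_-\subset\Sp^n$
there is $C$ such that
\begin{equation}\label{eq:two}
 \min_\pm\int_{f^{-1}(A_\pm)}\tilde he^{2u}dV_g\le Ce^{\|u\|^2/\rho}
 \qquad\hbox{for all }u\in X.
\end{equation}
\end{lem}

\begin{pf}
There are three cases.

(a) $G(\Sig)\ge1$. Write $\Sig$ as the connected sum of $\Sp^1\times\Sp^1$ and
another surface, glued along the boundary of a small disk
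$D\subset\Sp^1\times\Sp^1$. Sending the second summand into $\ov D$, and leaving the
rest fixed, gives a continuous map $\Sig\to\Sp^1\times\Sp^1$. Let $f$ be its first
component, and let $\gamma(\omega)=(\omega,\omega_0)$, with $\omega_0$ chosen so
that this circle misses $\ov D$ and the points $p_j$.

(b) $G(\Sig)=0$ and $J_\rho=\emptyset$. Let $f:\Sig\to\Sp^2$ be a homeomorphism and
$\gamma=f^{-1}$.

In these two cases $f$ is continuous on all of $\Sig$. So \eqref{eq:two} follows
from Lemma \ref{l:two}, because $\tilde h$ is bounded and $\rho<8\pi$.

(c) $G(\Sig)=0$ and $|J_\rho|\ge2$. Relabel the points so that $p_1,p_2\in J_\rho$,
and take $z$ as in Section \ref{s:fold}. Let $f=z/|z|$ and
$\gamma(\omega)=z^{-1}(R\omega)$, where the circle $\{|z|=R\}$ contains no $p_j$.
Then \eqref{eq:two} is Proposition \ref{p:fold}.
\end{pf}

\noindent Following \cite{aubin} and \cite{bm}, we consider the moment
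$$
 \Phi:X\to\R^{n+1},\qquad \Phi(u)=\int_\Sig f\,d\mu_u ,
$$
which is continuous by \eqref{eq:weak}.

\begin{pro}\label{p:lb}
There is $L>0$ such that $I_\rho(u)>-L$ whenever $u\in X$ and $\Phi(u)=0$.
\end{pro}

\begin{pf}
Let $\Phi(u)=0$. The map $f$ has at most three components and $\sum_i|f_i|\ge1$, so
$\int|f_i|\,d\mu_u\ge\frac13$ for some $i$. Since $\int f_i\,d\mu_u=0$, the positive
and negative parts of $f_i$ both have integral at least $\frac16$. As $|f_i|\le1$,
the sets
$$
 A_\pm=\{\omega\in\Sp^n:\pm\omega_i\ge\tfrac1{12}\}
$$
satisfy $\mu_u(f^{-1}(A_\pm))\ge\frac1{12}$. By \eqref{eq:two},
$e^{\Lambda(u)}\le12\,Ce^{\|u\|^2/\rho}$. Only $n+1$ pairs $A_\pm$ can occur, so
$C$ may be taken independent of $u$.
\end{pf}

\section{Proof of Theorem \ref{t:main} and final remarks}\label{s:var}

\noindent Fix $L$ as in Proposition \ref{p:lb}. We first place a sphere below the
level $-L$, using truncated logarithms as in \cite{moser}.

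\begin{lem}\label{l:test}
There is a continuous map $\varphi:\Sp^n\to X$ such that
$$
 I_\rho(\varphi(\omega))\le-L\quad\hbox{and}\quad|\Phi(\varphi(\omega))-\omega|<1
 \qquad\hbox{for all }\omega\in\Sp^n .
$$
\end{lem}

\begin{pf}
Let $\tilde\alpha=\max\big(\{0\}\cup\{\alpha_j:p_j\notin J_\rho\}\big)$ and
$b=2(1+\tilde\alpha)$. The assumptions on $\rho$ give $2\pi b<\rho$. Fix $\delta$
smaller than the injectivity radius of $\Sig$. For $0<\e<\delta$ and $x$ in the
compact set $\gamma(\Sp^n)\subset\Sig\setminus J_\rho$, let
$$
 \psi_x(y)=b\,\log^+\frac{\delta}{\max\{\e,\dist(x,y)\}},\qquad
 \varphi(\omega)=\psi_{\gamma(\omega)}-\ov{\psi_{\gamma(\omega)}} .
$$
For fixed $\e$, the map $\varphi$ is continuous into $X$ by dominated convergence.
All the estimates below are uniform in $x\in\gamma(\Sp^n)$ as $\e\to0$.

In geodesic polar coordinates one finds
$$
 \int_\Sig|\n\psi_x|^2dV_g=2\pi b^2\log\frac1\e+O(1),\qquad \ov{\psi_x}=O(1).
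$$
For a small fixed $\eta>0$, the balls $B_{p_j}(\eta\e)$ cover at most half of the
area of $B_x(\e)$. On the rest of $B_x(\e)$ we have
$\tilde h\ge c\,\e^{2\tilde\alpha}$, because $x$ stays away from $J_\rho$. Since
$e^{2\psi_x}=(\delta/\e)^{2b}$ on $B_x(\e)$,
\begin{equation}\label{eq:mass}
 \int_\Sig\tilde he^{2\psi_x}dV_g\ge c\,\e^{2+2\tilde\alpha-2b}=c\,\e^{-b}.
\end{equation}
Consequently
$$
 I_\rho(\varphi(\omega))\le b\,(2\pi b-\rho)\log\frac1\e+C\longrightarrow-\infty .
$$
For each fixed $s>0$, the function $\psi_x$ is bounded outside $B_x(s)$
independently of $\e$. So \eqref{eq:mass} shows that
$\mu_{\varphi(\omega)}(B_{\gamma(\omega)}(s))\to1$. Since $f$ is bounded, and
uniformly continuous near $\gamma(\Sp^n)$, it follows that
$\Phi(\varphi(\omega))\to f(\gamma(\omega))=\omega$ uniformly. It remains to take
$\e$ small.
\end{pf}

\begin{pro}\label{p:sol}
For every $\sigma\in(0,\rho)$ there exist $r\in[\sigma,\rho]$ and $u\in X$ with
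$u=rTu$.
\end{pro}

\begin{pf}
Let $P$ be the map of Lemma \ref{l:def}. Extend $\varphi$ to the closed unit ball
$B\subset\R^{n+1}$ by $\varphi(s\omega)=s\varphi(\omega)$, and set
$\varphi_k=P^k\circ\varphi$ for $k\ge0$.

\medskip

\noindent{\bf Step 1:} Some orbit stays at or above the level $-L$. By Lemma
\ref{l:test} and \eqref{eq:descent}, the linear homotopy between
$\varphi_k|_{\Sp^n}$ and $\varphi_{k+1}|_{\Sp^n}$ takes values in
$\{I_\rho\le-L\}$. On this set $\Phi\neq0$, by Proposition \ref{p:lb}. Hence
$\Phi\circ\varphi_k|_{\Sp^n}$ is homotopic in $\R^{n+1}\setminus\{0\}$ to
$\Phi\circ\varphi|_{\Sp^n}$, and so, by Lemma \ref{l:test}, to the inclusion of
$\Sp^n$. By Brouwer's theorem $\Phi\circ\varphi_k$ vanishes somewhere in $B$. Using
Proposition \ref{p:lb} again, we see that the compact sets
$$
 \{\xi\in B\;:\;I_\rho(\varphi_k(\xi))\ge-L\}
$$
are nonempty. They decrease with $k$ by \eqref{eq:descent}, so they have a common
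point $\xi$. The sequence $u_k=\varphi_k(\xi)$ satisfies $u_{k+1}=Pu_k$ and
$I_\rho(u_k)\ge-L$ for all $k$.

\medskip

\noindent{\bf Step 2:} This orbit accumulates at a solution. From
\eqref{eq:descent} with $r=\rho$ we get
$$
 \sum_{k\ge0}\|u_{k+1}-u_k\|^2\le I_\rho(u_0)+L,
$$
and from \eqref{eq:descent} with $r=\sigma$,
$$
 (\rho-\sigma)\|u_k\|^2=\rho I_\sigma(u_k)-\sigma I_\rho(u_k)
 \le\rho I_\sigma(u_0)+\sigma L .
$$
Write $u_{k+1}=r_kTu_k$ with $r_k\in[\sigma,\rho]$. Along a subsequence,
$u_k\rightharpoonup u$ and $r_k\to r$. Then $u_{k+1}\to rTu$ by \eqref{eq:weak},
while $u_{k+1}-u_k\to0$. Therefore $u=rTu$.
\end{pf}

\noindent{\sc Proof of Theorem \ref{t:main}}.\enspace Letting $\sigma\uparrow\rho$
in Proposition \ref{p:sol}, we obtain $\rho_k\to\rho$ and $w_k\in X$ with
$w_k=\rho_kTw_k$. By Theorem \ref{t:bt}, a subsequence of $(w_k)$ is bounded in
$X$, so we may assume that $w_k\rightharpoonup w$. By \eqref{eq:weak},
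$w=\rho Tw$. Thus $w$ solves \eqref{eq:reg}, and $w-2\pi\sum_j\alpha_jG_{p_j}$
solves \eqref{eq:sing}.\hfill\rule{2mm}{2mm}

\begin{rem}
(a) Lemma \ref{l:two} and Proposition \ref{p:fold} hold for $\ell$ pairwise
disjoint compact sets, with the thresholds $4\pi\ell$ and
$4\pi\min\{\ell,1+\alpha\}$ respectively. One only replaces $1/\sqrt2$ by
$1/\sqrt\ell$ in the proof of the lemma. The second threshold is the one found in
\cite{bm}, and the folding explains its form: $\ell$ comes from the torus, and
$1+\alpha$ from the angular average.

(b) The center of mass of \cite{mr} maps low sublevels of $I_\rho$ into the whole of
$\Sig\setminus J_\rho$, and so carries more topological information than $\Phi$
does. We have not reproved that statement, nor computed the degree. For existence,
a single sphere $\Sp^n$ onto which $\Sig\setminus J_\rho$ retracts is enough.
\end{rem}

\end{document}
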